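\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\E}{\mathbb{E}}

\title[Sampling Consistent Trees via a Second Moment]
{Exchangeable and Sampling Consistent Binary Trees via a Second Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hollering and Sullivant proved that the exchangeable and sampling consistent
distributions on rooted binary trees with four leaves are exactly Aldous'
beta-splitting distributions. We derive both inclusions from one second moment
identity, with no induction, recurrence or extremal theorem for trees. We also
give a short proof of their finite de Finetti theorem, with an explicit
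constant, and of their description of the sampling consistent distributions on
$n$ leaves by the multinomial model. We show that this description holds without
taking a closure.
\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic tree records the ancestry of a set of species. Here an
\emph{$[n]$-tree} is a rooted binary tree whose leaves are labelled bijectively
by $[n]=\{1,\ldots,n\}$. Models for random $[n]$-trees are usually asked to have
two properties. They should be \emph{exchangeable}, so that permuting the labels
has no effect on the distribution. They should also be \emph{sampling
consistent}, so that the tree on $n$ species is distributed as the restriction
of the tree on any larger number of species.

Hollering and Sullivant \cite{HS} studied the set $EX_n^\infty$ of distributions
on $[n]$-trees with both properties, and gave two characterizations. The first
says that $EX_4^\infty$ is the beta-splitting model of Aldous \cite{Al96}; see
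\cite[Theorem 4.2]{HS}. The second is a finite de Finetti theorem in the spirit
of Diaconis \cite{Di}, which approximates and describes $EX_n^\infty$ by their
multinomial model; see \cite[Theorem 6.1, Corollaries 6.2 and 6.4]{HS}. Our aim
is to give simpler, self-contained proofs of both. We do not revisit their
partial description of the vertices in the five leaf case.

The four leaf theorem amounts to showing that the largest possible probability
of the balanced shape is $3/7$. The proof in \cite{HS} quotes a theorem of
Coronado, Mir, Rossell\'o and Valiente \cite{CMRV}, proved by rearranging
subtrees, which identifies the trees with the most balanced quartets. It then
solves a recurrence for complete trees. The shortest earlier route that we know
is that of Czabarka, Sz\'ekely and Wagner \cite[Proposition 2]{CSW}, who found
the constant $3/7$ as an inducibility. They use induction on the number of
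leaves, and maximize a quartic polynomial in the induction step. Their Theorem 5
replaces this maximization by the inequality of arithmetic and geometric means,
and obtains the matching lower bound from a recurrence.

Our proof expands a single square. Four labels can be split at the root in seven
ways, four unbalanced and three balanced. The mean square imbalance at the most
recent common ancestor of two leaves turns out to be an affine function of the
difference between the probabilities of the two kinds of split. Since it is
nonnegative, a balanced split is in the limit no more likely than an unbalanced
one, and this is the bound $3/(3+4)$. Since it vanishes for complete trees, the
bound is sharp.

The general techniques are not new. Expanding the square of a sum is the
classical way to bound the correlation of exchangeable variables from below
\cite[Section 1]{Al85}, and it underlies Razborov's flag algebras \cite{Ra}.
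Brosch and Puges \cite{BP} developed flag algebras for rooted binary trees and
recovered the known inducibilities of small trees by semidefinite programming.
In their language, the leading term of our identity is a certificate with one
square and two labelled leaves, and we claim no priority for the existence of
such a certificate. Our point is that its exact finite form can be read off from
four splits and settles both inclusions at once.

For the de Finetti theorem we replace the sums over integer partitions in
\cite{HS} by the comparison of sampling with and without replacement due to
Freedman \cite{Fr} and Diaconis and Freedman \cite{DF}. A related $O(1/m)$
estimate for maximal subtree densities was proved in \cite{CDSW} by duplicating
leaves. Representations of infinite exchangeable trees are given in \cite{FHP},
but we will not need them.

Sections \ref{sec:defs} and \ref{sec:models} set up the definitions and the two
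models. Section \ref{sec:four} proves the four leaf theorem, and Section
\ref{sec:n} treats general $n$. The only outside results used are the theorems
of Carath\'eodory and Minkowski, and they appear only in Section \ref{sec:n}.

\section{Exchangeability and Restriction}\label{sec:defs}

In this section we fix notation, following \cite{HS}, and record the convexity
properties that come directly from the definitions. Let $RB_U(n)$ be the set of
shapes of $[n]$-trees, where $n\geq 2$. The \emph{restriction} $R|_S$ of a tree
$R$ to a set $S$ of leaves is the subtree spanned by $S$, rooted at the most
recent common ancestor of $S$, with vertices that have one child suppressed.

\begin{defn}
Let $EX_n$ be the set of distributions on $[n]$-trees that are invariant under
all permutations of the labels. For $m\geq n$, let $\pi_n:EX_m\to EX_n$ send the
distribution of $R$ to that of $R|_{[n]}$. Put
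\[
EX_n^m=\pi_n(EX_m),\qquad EX_n^\infty=\bigcap_{m\geq n}EX_n^m .
\]
The members of $EX_n^\infty$ are called \emph{sampling consistent}.
\end{defn}

For $T\in RB_U(m)$, draw $n$ leaves of $T$ uniformly without replacement, label
them $1,\ldots,n$ in the order drawn, and restrict $T$ to them. We write $s_T$
for the distribution of the resulting $[n]$-tree.

\begin{lemma}\label{lem:polytope}
We have $EX_n^m=\conv\{s_T:T\in RB_U(m)\}$ and $EX_n^{m+1}\subseteq EX_n^m$.
In particular, $EX_n^\infty$ is compact and convex.
\end{lemma}

\begin{proof}
A random $[m]$-tree is exchangeable exactly when, given its shape $T$, it is a
uniformly random labelling of $T$. The restriction of such a labelling to $[n]$
has distribution $s_T$, which gives the first claim. For the second, restrict an
exchangeable $[m+1]$-tree first to $[m]$ and then to $[n]$.
\end{proof}

\section{Two Families of Distributions}\label{sec:models}

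In this section we describe the two models that occur in the theorems.

\subsection{The beta-splitting model}\label{sec:beta}

The \emph{root split} of a tree is the unordered partition of its leaves into
those below each of the two children of the root. A $[4]$-tree is a comb if its
root split is one of the four splits like $1|234$. It has the balanced shape
$Bal_4$ if its root split is one of the three splits like $12|34$. For
$p\in EX_4$, all splits of the same kind are equally likely, so we may put
\[
a=p(1|234),\qquad b=p(12|34),\qquad\text{where } 4a+3b=1 .
\]
Since $p$ is determined by $p(Bal_4)=3b$, the set $EX_4$ is a line segment. It
is parametrized by $b\in[0,1/3]$, and also by $b/a\in[0,\infty]$.

The beta-splitting model \cite{Al96} with parameter $-2<\beta<\infty$ chooses a
given root split of $[n]$, with parts of sizes $i$ and $n-i$, with probability
proportional to $\Gamma(\beta+i+1)\Gamma(\beta+n-i+1)$. It then continues
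independently in each part. The model also includes the limiting cases
$\beta=-2$ and $\beta=\infty$. For $n=4$ we get
\[
\frac ba=\frac{\Gamma(\beta+3)^2}{\Gamma(\beta+2)\Gamma(\beta+4)}
=\frac{\beta+2}{\beta+3}.
\]
This ratio runs through $[0,1]$ as $\beta$ runs through $[-2,\infty]$. Hence the
four leaf beta-splitting model is the set
\begin{equation}\label{eq:beta}
\{p\in EX_4: b\leq a\}=\{p\in EX_4:p(Bal_4)\leq 3/7\}.
\end{equation}

\subsection{The multinomial model}

The following model was introduced in \cite{HS}. Take a shape $T\in RB_U(m)$,
add an edge above its root, and fix a probability distribution $t$ on the edges.
Independently for $j=1,2,\ldots$, choose an edge $e_j$ according to $t$, and
attach a new leaf labelled $j$ at a uniformly random point of $e_j$. The
\emph{multinomial distribution} is that of the restriction $R_n$ to the new
leaves $1,\ldots,n$.

The attachment points are independent and identically distributed, so each $R_k$
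is exchangeable. Also $R_k|_{[n]}=R_n$ for $k\geq n$. Thus every multinomial
distribution belongs to $EX_n^\infty$. We write $d_T$ for the one in which $t$
is uniform on the $m$ edges that end in leaves of $T$.

\section{The Set $EX_4^\infty$}\label{sec:four}

In this section we show that $EX_4^\infty$ is the set \eqref{eq:beta}. Both
inclusions come from the following identity.

\begin{lemma}\label{lem:square}
Let $R$ be an exchangeable random $[m]$-tree with $m\geq4$, and let $a,b$ be the
split probabilities of $R|_{[4]}$. Let $v$ be the most recent common ancestor of
the leaves $1$ and $2$, and let $A\ni1$ and $B\ni2$ be the sets of leaves below
the two children of $v$. Then
\begin{equation}\label{eq:square}
\E\,(|A|-|B|)^2=2(m-2)\Big(\frac13-(m-3)(b-a)\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $3\leq i\leq m$, let $X_i$ be $1$ if $i\in A$, be $-1$ if $i\in B$, and be
$0$ otherwise. Then $|A|-|B|=X_3+\cdots+X_m$. Observe that a set $S\supseteq
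\{1,2\}$ of leaves lies below $v$ exactly when the root split of $R|_S$
separates $1$ from $2$, and that this split is then $(S\cap A)\,|\,(S\cap B)$.

Take $S=\{1,2,3\}$. Two of its three equally likely splits separate $1$ from
$2$, so $\E X_3^2=2/3$. Now take $S=\{1,2,3,4\}$. The splits that separate $1$
from $2$ are
\[
\begin{array}{c|cccc}
\text{split} & 134|2 & 1|234 & 13|24 & 14|23\\ \hline
\text{probability} & a & a & b & b\\
X_3X_4 & 1 & 1 & -1 & -1
\end{array}
\]
and $X_3X_4=0$ for the others. So $\E X_3X_4=2(a-b)$. By exchangeability,
\[
\E\,(X_3+\cdots+X_m)^2=(m-2)\cdot\tfrac23+(m-2)(m-3)\cdot2(a-b). \qedhere
\]
\end{proof}

\begin{thm}\label{thm:four}
A distribution on $[4]$-trees is exchangeable and sampling consistent if and
only if it belongs to the beta-splitting model.
\end{thm}

\begin{proof}
Let $p\in EX_4^\infty$. The left side of \eqref{eq:square} is nonnegative, so
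$b-a\leq \frac{1}{3(m-3)}$ for every $m\geq4$. Hence $b\leq a$.

Conversely, let $m\geq4$ be a power of two. A uniformly labelled complete binary
tree with $m$ leaves always has $|A|=|B|$, so by \eqref{eq:square} it gives a
point of $EX_4^m$ with $b>a$. A uniformly labelled comb restricts only to combs,
so it gives the point $b=0$. Being convex, $EX_4^m$ contains every point with
$b\leq a$. The sets $EX_4^m$ are nested, so the same is true of $EX_4^\infty$.
\end{proof}

This completes the proof of the four leaf theorem. The identity also gives the
exact density of balanced quartets in any finite tree.

\begin{cor}\label{cor:exact}
Let $T\in RB_U(m)$ with $m\geq4$, and let $l_v$ and $r_v$ count the leaves below
the two children of an internal vertex $v$. Then, with $n=4$,
\[
s_T(Bal_4)=\frac37+\frac{4}{7(m-3)}
-\frac{1}{14\binom m4}\sum_v l_vr_v(l_v-r_v)^2 .
\]
\end{cor}

\begin{proof}
In a uniform labelling of $T$, the most recent common ancestor of $1$ and $2$ is
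$v$ with probability $l_vr_v/\binom m2$. Solve \eqref{eq:square} for $b-a$ and
substitute into $3b=\frac37+\frac{12}{7}(b-a)$.
\end{proof}

Dropping the sum recovers the inequality of \cite[Proposition 2]{CSW}, together
with its equality case, since the sum vanishes only for complete trees.

\begin{ex}
For the five leaf tree whose root split has parts of sizes $2$ and $3$, the sum
is $6+2=8$. The formula gives $\frac37+\frac27-\frac{8}{70}=\frac35$. Indeed, we
obtain $Bal_4$ exactly when the deleted leaf lies in the larger part.
\end{ex}

\section{The Set $EX_n^\infty$}\label{sec:n}

In this section we fix $n\geq2$ and prove the two statements about the
multinomial model. We use the total variation distance
$\|p-q\|=\max_F|p(F)-q(F)|$, where $F$ ranges over all sets of $[n]$-trees. In
particular, it bounds the error in the probability of each shape.

\begin{thm}\label{thm:definetti}
For $m\geq n$ and $T\in RB_U(m)$,
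\begin{equation}\label{eq:tv}
\|s_T-d_T\|\leq\frac{n(n-1)}{2m}.
\end{equation}
Consequently:
\begin{enumerate}
\item Every $p\in EX_n^m$ is within distance $n(n-1)/(2m)$ of a convex
combination of the $d_T$ with $T\in RB_U(m)$, and this combination lies in
$EX_n^\infty$.
\item If $T_m\in RB_U(m)$ for $m\geq n$, then $s_{T_m}$ converges if and only if
$d_{T_m}$ does, and the limits agree.
\end{enumerate}
\end{thm}

\begin{proof}
In the construction of $d_T$, the edges $e_1,\ldots,e_n$ select $n$ leaves of
$T$ uniformly with replacement. The probability $\varepsilon$ that two of them
coincide is at most $\binom n2/m$. Given that they are distinct, they form a
uniform sample without replacement, and each new leaf is the sibling of the leaf
it selects. So $R_n$ then has distribution $s_T$. Therefore
$d_T=(1-\varepsilon)s_T+\varepsilon q$ for some distribution $q$, which proves
\eqref{eq:tv} and (2). For (1), write $p=\sum\lambda_Ts_T$ as a convex
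combination by Lemma \ref{lem:polytope}, and take $\sum\lambda_Td_T$.
\end{proof}

For $n\geq4$ the order $1/m$ cannot be improved, as was noted for subtree
densities in \cite{CDSW}. Indeed, let $T$ be a complete tree with $m\geq n$
leaves. By Corollary \ref{cor:exact}, the restriction to $[4]$ is balanced with
probability $\frac37+\frac{4}{7(m-3)}$ under $s_T$. By Theorem \ref{thm:four},
this probability is at most $\frac37$ under any member of $EX_n^\infty$.

For the last result we use two standard facts \cite[Theorem 17.1 and Corollary
18.5.1]{Ro}. Carath\'eodory's theorem says that a point in the convex hull of a
subset of $\mathbb{R}^{N-1}$ is a convex combination of $N$ points of that
subset, not necessarily distinct. Minkowski's theorem says that a compact convex
subset of $\mathbb{R}^{N-1}$ is the convex hull of its extreme points. We apply
them with $N=|RB_U(n)|$, since a member of $EX_n$ is determined by $N$ shape
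probabilities that sum to one.

\begin{thm}\label{thm:hull}
Let $L$ be the set of limits of convergent sequences $(d_{T_m})_{m\geq n}$ such
that, for every $m$, we have $T_m\in RB_U(m)$ and $s_{T_m}$ is a vertex of
$EX_n^m$. Then
\[
EX_n^\infty=\conv(L)=\overline{\conv(L)}.
\]
\end{thm}

\begin{proof}
The set $EX_n^\infty$ is closed and convex and contains every $d_T$, so it
contains $\overline{\conv(L)}$. By Minkowski's theorem it remains to show that
each extreme point $p$ of $EX_n^\infty$ lies in $L$.

For each $m$, write $p=\sum_{i=1}^N\lambda_{m,i}w_{m,i}$ as a convex combination
of vertices of $EX_n^m$, numbered so that $\lambda_{m,1}\geq1/N$. Every
subsequence has a further subsequence along which all the $\lambda_{m,i}$ and
$w_{m,i}$ converge, say to $\lambda_i$ and $w_i$. The polytopes are closed and
nested, so $w_i\in EX_n^\infty$. Since $p=\sum\lambda_iw_i$ is extreme and
$\lambda_1>0$, we get $w_1=p$. Hence the whole sequence $w_{m,1}$ converges to
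$p$. By Lemma \ref{lem:polytope}, $w_{m,1}=s_{T_m}$ for some $T_m\in RB_U(m)$,
and Theorem \ref{thm:definetti} gives $d_{T_m}\to p$.
\end{proof}

Parts (1) and (2) of Theorem \ref{thm:definetti} contain Corollary 6.2 and
Theorem 6.1 of \cite{HS}, respectively. Theorem \ref{thm:hull} contains their
Corollary 6.4. It shows in addition that every exchangeable and sampling
consistent distribution is itself a finite mixture of limits of multinomial
distributions, with no further limit required.

\end{document}
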